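# A direct proof that the mapping class group has no first cohomology with coefficients in algebraic functions on the $\mathrm{SL}_2(\mathbb C)$ moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen and Villemoes showed that, in genus at least two, the mapping class group has no first cohomology with coefficients in the algebraic functions on the $\mathrm{SL}_2(\mathbb C)$ moduli space. We give a short proof: a cocycle has a primitive on each Dehn twist, and these primitives fit together.

## 1 Introduction

Fix a compact, connected, oriented surface $\Sigma$ of genus $g\ge 2$, with any number of boundary components. Its mapping class group $\Gamma$ consists of the isotopy classes of orientation-preserving diffeomorphisms that fix the boundary pointwise. It acts on the moduli space $\operatorname{Hom}(\pi_1\Sigma,\mathrm{SL}_2(\mathbb C))/\!/\mathrm{SL}_2(\mathbb C)$, and so on the ring $\mathcal O$ of algebraic functions on that space. This note gives a new proof of

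**Theorem 1** (Andersen–Villemoes [AV08]). *$H^1(\Gamma,\mathcal O)=0$.*

As in [AV08], we start from the basis of $\mathcal O$ indexed by multicurves. Given a cocycle $u$, we solve the equation $u(\tau_\alpha)=(1-\tau_\alpha)v_\alpha$ separately for each Dehn twist $\tau_\alpha$. This equation prescribes exactly those coefficients of $v_\alpha$ that belong to multicurves crossing $\alpha$. We check that no two twists in a standard generating set prescribe different values for the same coefficient. One vector therefore solves all of their equations.

The proof in [AV08] goes through the dual module $\mathcal O^*$. It shows that the map $H^1(\Gamma,\mathcal O)\to H^1(\Gamma,\mathcal O^*)$ is zero, using Shapiro's lemma as in [AV07] and a study of stabilizers of multicurves. It then shows that the map is injective, using Villemoes' theorem on almost invariant colorings [Vil08], which is the longest part of the argument. We need neither the dual module nor the stabilizers, and the coloring theorem comes out as a corollary.

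Two ideas are taken from these papers. Playing commuting twists against finiteness of support comes from [AV08, §6]; see also [AV12]. Comparing two twists through a sequence of disjoint curves comes from [Vil08, §3.2], and Lemma 5 below is the configuration used there. What is new is to apply these ideas to primitives of the cocycle itself, and to glue the primitives. The technical analysis in [Vil08] of curves meeting twice is avoided by using the generators of [LP01].

## 2 Motivation

The question arose in Andersen's work on deformation quantization of the $\mathrm{SU}(n)$ moduli spaces [And06]. There, the obstruction to making an equivalence of invariant star products invariant lies in the first cohomology of $\Gamma$ with coefficients in smooth functions. Theorem 1 is the algebraic counterpart, for $n=2$, of the vanishing needed for that application.

## 3 The coefficient module

By a *curve* we mean a simple closed curve in $\Sigma$ that does not bound a disc, taken up to isotopy. It may be parallel to the boundary. A *multicurve* is a finite, possibly empty, disjoint union of curves, again up to isotopy. Parallel components are allowed. We write $B$ for the set of multicurves.

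**Theorem 2** ([BFKB99]; see [CM12, Theorem 1.1]). *For $E\in B$, form the product of the functions $\rho\mapsto-\operatorname{tr}\rho(\gamma)$ over the components $\gamma$ of $E$. These products are a basis of $\mathcal O$.*

The group $\Gamma$ permutes this basis as it permutes $B$. From now on we regard $\mathcal O$ as the space of finitely supported functions $v\colon B\to\mathbb C$, with $(fv)(E)=v(f^{-1}E)$.

A cocycle is a map $u\colon\Gamma\to\mathcal O$ with $u(fh)=u(f)+fu(h)$. We must find $v\in\mathcal O$ with $u(f)=(1-f)v$ for all $f\in\Gamma$.

## 4 Dehn twists and multicurves

Let $i(\cdot,\cdot)$ be the geometric intersection number, extended additively to multicurves. We say that $E$ *crosses* $\alpha$ if $i(\alpha,E)>0$, and that it *misses* $\alpha$ otherwise. If $E$ misses $\alpha$, then $\tau_\alpha E=E$. Twists in curves that miss each other commute.

### 4.1 Standard facts

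We quote three classical results.

**(a)** The group $\Gamma$ is generated by the twists in finitely many curves, any two of which meet in at most one point [LP01, Proposition 2.10 and Corollary 2.11].

**(b)** The abelianization of $\Gamma$ is finite [Kor02, Theorem 5.1]. Hence $\operatorname{Hom}(\Gamma,\mathbb C)=0$.

**(c)** For a curve $\gamma$, multicurves $E,F$ and $n\in\mathbb Z$,
$$i(\tau_\gamma^nE,F)\ \ge\ |n|\,i(\gamma,E)\,i(\gamma,F)-i(E,F).$$
This follows from [FM12, Proposition 3.4] by summing over components.

### 4.2 Orbits of twists

**Lemma 3.** *If $E$ crosses $\alpha$, its $\tau_\alpha$-orbit is infinite. Consequently, $v\in\mathcal O$ is fixed by $\tau_\alpha$ if and only if $v$ vanishes on all multicurves crossing $\alpha$.*

*Proof.* For the first claim, take $\gamma=\alpha$ and $F=E$ in (c). The second follows because $v$ has finite support and $\tau_\alpha$ fixes all the other multicurves. $\square$

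**Lemma 4.** *Suppose that $E$ has a component parallel neither to $\alpha$ nor to the boundary. Then there is a curve $\gamma$ missing $\alpha$ such that the multicurves $\tau_\gamma^nE$ lie in infinitely many $\tau_\alpha$-orbits.*

*Proof.* Let $\varepsilon$ be such a component. Represent curves by geodesics in a hyperbolic metric with geodesic boundary, and cut $\Sigma$ along $\alpha$. If $\varepsilon$ misses $\alpha$, let $R$ be the piece containing it. Otherwise $\varepsilon$ enters every piece, and we let $R$ be a piece of positive genus, which exists because $g\ge2$.

In either case $R$ is not a pair of pants, so it is filled by its non-peripheral simple closed geodesics. One of these, $\gamma$, therefore crosses $\varepsilon$. For the same reason another one, $\delta$, crosses $\gamma$. Since $\delta$ misses $\alpha$, the function $i(\cdot,\delta)$ is constant on $\tau_\alpha$-orbits. By (c), it is unbounded on the multicurves $\tau_\gamma^nE$. $\square$

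### 4.3 Curves meeting once

**Lemma 5.** *Suppose that $\alpha$ and $\beta$ meet in one point and that $E$ crosses both. Then $\alpha$ and $\beta$ are joined by a sequence of curves, all crossing $E$, in which consecutive curves miss each other.*

*Proof.* Let $T$ be a one-holed torus neighbourhood of $\alpha\cup\beta$. If $E$ crosses $\partial T$, take the sequence $\alpha,\partial T,\beta$.

Suppose that $E$ misses $\partial T$. Since $g\ge2$, the change of coordinates principle [FM12, §1.3] extends $\alpha,\beta$ to a chain $\beta',\alpha,\beta,\alpha'$, in which neighbours meet once and all other pairs are disjoint. We claim that the sequence $\alpha,\alpha',\beta',\beta$ works.

A component of $E$ that crosses $\alpha$ can be isotoped into $T$, where it has a homology class $p[\alpha]+q[\beta]$. It is parallel neither to $\alpha$ nor to $\partial T$, so $q\ne0$. Its algebraic intersection number with $\alpha'$ is $\pm q$, so $E$ crosses $\alpha'$. By symmetry, $E$ crosses $\beta'$. $\square$

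## 5 Primitives for Dehn twists

Fix a cocycle $u\colon\Gamma\to\mathcal O$. If $\gamma$ misses $\alpha$, then expanding $u(\tau_\alpha\tau_\gamma)=u(\tau_\gamma\tau_\alpha)$ gives
$$(1-\tau_\gamma)\,u(\tau_\alpha)=(1-\tau_\alpha)\,u(\tau_\gamma).\tag{1}$$

**Proposition 6.** *For every curve $\alpha$ there is a $v_\alpha\in\mathcal O$ with $u(\tau_\alpha)=(1-\tau_\alpha)v_\alpha$.*

*Proof.* The image of $1-\tau_\alpha$ consists of the elements of $\mathcal O$ that sum to zero over each $\tau_\alpha$-orbit $S\subset B$. We must therefore show that the sums
$$m(S)=\sum_{E\in S}u(\tau_\alpha)(E)$$
all vanish. By finiteness of support, only finitely many of them can be non-zero.

If $\gamma$ misses $\alpha$, then $\tau_\gamma$ permutes the $\tau_\alpha$-orbits, and summing (1) over $S$ gives $m(S)=m(\tau_\gamma^{-1}S)$. By Lemma 4, it follows that $m(S)=0$ unless $S=\{E\}$, where $E$ consists of copies of $\alpha$ and of boundary curves.

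Such an $E$ is the only multicurve of its kind in $\Gamma E$, because $\Gamma$ fixes each boundary curve and preserves the number of components. So $m$ vanishes on all other $\tau_\alpha$-orbits in $\Gamma E$, and
$$m(\{E\})=\sum_{F\in\Gamma E}u(\tau_\alpha)(F).$$
By the cocycle condition, $f\mapsto\sum_{F\in\Gamma E}u(f)(F)$ is a homomorphism $\Gamma\to\mathbb C$. It is zero by (b). $\square$

Choose one such $v_\alpha$ for each curve $\alpha$.

**Proposition 7.** *If $i(\alpha,\beta)\le1$ and $E$ crosses both $\alpha$ and $\beta$, then $v_\alpha(E)=v_\beta(E)$.*

*Proof.* By Lemma 5 we may assume that $\beta$ misses $\alpha$. Put $w=v_\alpha-v_\beta$. Then (1) becomes
$$(1-\tau_\alpha)(1-\tau_\beta)w=0.$$
By Lemma 3, $(1-\tau_\beta)w$ vanishes on all multicurves crossing $\alpha$. These include every $\tau_\beta^nE$, since $\tau_\beta$ fixes $\alpha$. Hence $w$ is constant on the $\tau_\beta$-orbit of $E$. This orbit is infinite and $w$ has finite support, so $w(E)=0$. $\square$

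## 6 Proof of the main theorem

*Proof of Theorem 1.* Let $u$ be a cocycle, and let $A$ be a finite set of curves as in (a). Define
$$v(E)=\begin{cases}v_\alpha(E)&\text{if $E$ crosses some $\alpha\in A$,}\\ 0&\text{if $E$ misses every curve of $A$.}\end{cases}$$
This is well defined by Proposition 7. It has finite support because $A$ is finite, so $v\in\mathcal O$.

For $\alpha\in A$, the difference $v-v_\alpha$ vanishes on all multicurves crossing $\alpha$, and so it is fixed by $\tau_\alpha$. Therefore
$$(1-\tau_\alpha)v=(1-\tau_\alpha)v_\alpha=u(\tau_\alpha).$$
The cocycles $u$ and $f\mapsto(1-f)v$ agree on a generating set of $\Gamma$, so they are equal. $\square$

The coloring theorem of [Vil08] follows at once.

**Corollary 8.** *Color the multicurves of a $\Gamma$-orbit $X$ so that each element of $\Gamma$ changes the color of only finitely many of them. Then all but finitely many have the same color.*

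*Proof.* Since $X$ is countable, we may regard the coloring as a function $c\colon X\to\mathbb C$, extended by zero to $B$. Then $f\mapsto(1-f)c$ is a cocycle with values in $\mathcal O$. By Theorem 1 there is a finitely supported $v$ such that $c-v$ is $\Gamma$-invariant, and hence constant on $X$. $\square$
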